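\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}

\newcommand{\G}{\mathscr{G}}

\begin{document}

\title{The gaps between integers coprime to a primorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11N25; Secondary 11N35, 11N36, 11B05.}

\keywords{Jacobsthal's function; large sieve; linear sieve; Maynard--Tao weights; primorial numbers; reduced residues.}

\begin{abstract}
Let $h(k)$ be the largest gap between consecutive integers coprime to the product of the first $k$ primes. In 1849, de Polignac asserted that every even number up to $2p_{k-1}$ is such a gap. Erd\H{o}s asked for the size of the least even number that is not a gap, and whether there are $\gg h(k)$ distinct gaps. In this paper, we prove de Polignac's assertion for all large $k$. We also prove that, for $k$ in a set of density one, the number of distinct gaps is asymptotic to $h(k)/2$ and the least missing even number is $h(k)^{1-o(1)}$.
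\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1849, de Polignac studied the integers that remain after $k$ steps of the sieve of Eratosthenes. Let $p_k$ be the $k$th prime, let $P_k=p_1\cdots p_k$, and let $\G(k)$ be the set of differences between consecutive integers coprime to $P_k$. Every member of $\G(k)$ is even. The largest,
\[
h(k)=\max\G(k),
\]
is the value of Jacobsthal's function at $P_k$. We write $N(k)$ for the least positive even integer not in $\G(k)$. Trivially,
\[
|\G(k)|\le h(k)/2\quad\text{and}\quad N(k)\le h(k)+2.
\]

De Polignac made the following assertion without proof. (See Ziller \cite{Ziller}.)

\begin{conjecture}
For $k>1$, we have $N(k)>2p_{k-1}$.
\end{conjecture}

Erd\H{o}s raised two broader questions, which form Problem 854 in Bloom's collection \cite{Bloom}.

\begin{problem}
Estimate $N(k)$. Is it true that $|\G(k)|\gg h(k)$?
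\end{problem}

In 2020, Ziller \cite{Ziller} proved that $N(k)>2k$, which is the best lower bound known to us. He computed $\G(k)$ for $k\le44$, found that the Conjecture fails for $k=6$ and $k=8$, and suggested that these may be the only exceptions. He also conjectured that $N(k+1)>h(k)$.

The order of $h(k)$ is unknown. In 2018, Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} proved that $h(k)\gg p_k\log p_k\log\log\log p_k/\log\log p_k$. In 2026, this was improved to
\begin{equation}\label{eq:lower}
h(k)\gg\frac{p_k\log p_k}{\log\log\log p_k}
\end{equation}
in work attributed to GPT-5.6 Sol. (See the account of Freiberg \cite[Section 1]{Freiberg}.) In the other direction, Iwaniec \cite{Iwaniec1971} proved in 1971 that $h(k)\ll(k\log k)^2$, and a recent preprint of OpenAI \cite{OpenAI} proves that $h(k)\ll k^2/(\log\log 3k)^2$. From the latter we need only that
\begin{equation}\label{eq:upper}
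h(k)\le k^2\quad\text{for all large $k$}.
\end{equation}

In the present paper, we compare $|\G(k)|$ and $N(k)$ directly with $h(k)$, whatever its size may be. Our main result answers the second question of Erd\H{o}s for almost all $k$, with the best possible constant.

\begin{theorem}\label{thm:main}
There is a set of positive integers of natural density one such that, as $k\to\infty$ in this set,
\begin{enumerate}
\item[(i)] $|\G(k)|\sim h(k)/2$;
\item[(ii)] $N(k)\gg_\varepsilon\min(h(k),k^{2-\varepsilon})$ for every $\varepsilon>0$, and so $N(k)=h(k)^{1-o(1)}$;
\item[(iii)] $N(k)\ge(1-o(1))\min(h(k),k^{7/6})$.
\end{enumerate}
\end{theorem}

Vaughan \cite{Vaughan} suggested a bound which would give $h(k)\ll k^{1+\varepsilon}$. In that case, part (iii) reads $N(k)\sim h(k)$.

Theorem \ref{thm:main} comes from the following approximations to Ziller's conjecture, in which no $k$ is excluded.

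\begin{theorem}\label{thm:all}
Let $k$ and $m$ be positive integers, let $d$ be a positive even integer, and let $\varepsilon>0$. There are positive constants $C$ and $C_\varepsilon$, the first absolute, with the following properties.
\begin{enumerate}
\item[(i)] If $d\le h(k)$ and $m\ge Cd^{5/6}$, then $d\in\G(k+m)$.
\item[(ii)] If $C_\varepsilon d\le h(k)$ and $m\ge C_\varepsilon d^{1/2+\varepsilon}$, then $d\in\G(k+m)$.
\item[(iii)] If $m\ge k(h(k)/p_k^2)^{1/400}$, then all but $o(h(k))$ of the even $d\le h(k)$ belong to $\G(k+m)$, as $k\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For all sufficiently large $k$, we have
\[
N(k)\gg\frac{p_k\log p_k}{\log\log\log p_k}.
\]
In particular, de Polignac's conjecture holds for all but finitely many $k$.
\end{corollary}

Indeed, part (i) gives
\[
N(k)>\min\bigl(h(\lfloor k/2\rfloor),(k/2C)^{6/5}\bigr),
\]
and we apply \eqref{eq:lower}. For the second assertion, the bound in \cite{FGKMT} is already enough.

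Table \ref{table} contains some of Ziller's data. The last column counts the even numbers up to $h(k)$ that are not gaps.

\begin{table}[ht]
\caption{The least missing gap and the largest gap.}\label{table}
\begin{tabular}{|rrrrr|}
\hline
$k$ & $2p_{k-1}$ & $N(k)$ & $h(k)$ & missing\\
\hline
6 & 22 & 20 & 22 & 1\\
8 & 34 & 32 & 34 & 1\\
20 & 134 & 166 & 174 & 3\\
32 & 254 & 368 & 378 & 4\\
44 & 382 & 618 & 616 & 0\\
\hline
\end{tabular}
\end{table}

We have not been able to remove the exceptional set from Theorem \ref{thm:main}. It arises only because $h$ is not known to be free of sudden jumps. For every large $k$, Theorem \ref{thm:all}(iii) gives $|\G(k)|\ge(1/2-o(1))h(\lfloor k/2\rfloor)$, so the estimate $h(2k)\ll h(k)$ would give $|\G(k)|\gg h(k)$ without exception. Ziller's conjecture remains open, and we have not computed the threshold in the Corollary.

\section{The linear sieve and the Maynard--Tao weights}

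We call an integer $z$-rough if it has no prime factor $p\le z$. As usual, $e(\alpha)=e^{2\pi i\alpha}$, $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer, and $\omega(n)$ is the number of distinct prime factors of $n$. Every estimate for an interval is uniform in the position of the interval.

Let $z^2<D\le z^3$. Rosser's lower bound weights are $\lambda_q=\mu(q)$ if $q=q_1\cdots q_r$, with primes $z\ge q_1>\cdots>q_r$ satisfying
\[
q_1\cdots q_{2j-1}q_{2j}^3<D\qquad(2\le 2j\le r),
\]
and $\lambda_q=0$ otherwise. They are supported on $q<D$. The function $\lambda(n)=\sum_{q\mid n}\lambda_q$ equals $1$ if $n$ is $z$-rough and is at most $0$ otherwise.

\begin{theorem-a}[Iwaniec]
Let $s=\log D/\log z$ and $f(s)=2e^\gamma s^{-1}\log(s-1)$. Then
\begin{equation}\label{eq:sharp}
\sum_q\frac{\lambda_q}{q}=\prod_{p\le z}\Bigl(1-\frac1p\Bigr)\Bigl(f(s)+O\Bigl(\frac1{\log D}\Bigr)\Bigr).
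\end{equation}
Let $K$ be fixed, and let $g$ be multiplicative, with $0\le g(p)<1$ and
\[
\prod_{u\le p<v}(1-g(p))^{-1}\le\frac{\log v}{\log u}\Bigl(1+\frac K{\log u}\Bigr)\qquad(2\le u<v).
\]
Then, uniformly in $g$,
\begin{equation}\label{eq:linear}
\sum_q\lambda_qg(q)\ge\prod_{p\le z}(1-g(p))\,(f(s)-o(1)),\quad\text{as $D\to\infty$}.
\end{equation}
\end{theorem-a}

For \eqref{eq:sharp}, see \cite{Iwaniec1971} and its restatement in \cite{Iwaniec1978}. For \eqref{eq:linear}, see \cite[Chapters 11 and 12]{FI}.

We also use two standard facts about an interval of large length $X$. It contains $O(X/\log X)$ integers that are $X^{1/3}$-rough. For any even $d$, it contains $\gg X/(\log X)^2$ integers $u$ such that $u(u+d)$ is $X^{2/9}$-rough, with an absolute implied constant. The second fact holds because the sifting limit in dimension two is less than $4.27$. (See Diamond, Halberstam and Galway \cite{DHG}.)

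Finally, we need the main terms in the method of Maynard and Tao.

\begin{theorem-b}
Fix $\tau,B>0$. There is an integer $r\ge2$ with the following property. Let $X$ be large, let $W=\prod_{p\le\log\log\log X}p$, and let $Q\le WX$ be a squarefree multiple of $W$. Then there are real numbers $\xi_{\mathbf m}=O(1)$, supported on the $\mathbf m=(m_1,\ldots,m_r)$ for which $m_1\cdots m_r$ is squarefree, coprime to $Q$ and at most $X^\tau$, such that
\[
\Sigma_0\gg(\log X)^{-r}\quad\text{and}\quad\sum_{i=1}^r\Sigma_i\ge B\,\frac{\phi(Q)}{Q}(\log X)\,\Sigma_0.
\]
Here
\[
\Sigma_0=\sideset{}{'}\sum_{\mathbf m,\mathbf m'}\frac{\xi_{\mathbf m}\xi_{\mathbf m'}}{\prod_j[m_j,m_j']},\qquad
\Sigma_i=\sideset{}{'}\sum_{\substack{\mathbf m,\mathbf m'\\ m_i=m_i'=1}}\frac{\xi_{\mathbf m}\xi_{\mathbf m'}}{\prod_j\phi([m_j,m_j'])},
\]
and the dash requires the numbers $[m_j,m_j']$ to be pairwise coprime.
\end{theorem-b}

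This is Lemma 4.1 of Polymath \cite{Polymath} with $N=Q/W$, applied to the test functions of Section 5 of that paper, scaled to the simplex $t_1+\cdots+t_r\le\tau$. The ratio $B$ can be made arbitrarily large because Maynard's constants $M_r$ are unbounded \cite[Proposition 4.3]{Maynard}.

\section{Prescribing the endpoints of a gap}

From now on, $x$ is a positive integer such that every integer in
\[
I=(x,x+h(k))
\]
has a prime factor $p\le p_k$. To make a gap of length $d$, we choose two points of $I$ and withdraw the primes that divide them. This leaves some points between them uncovered, and we cover each with a new prime, as in the last step of the Erd\H{o}s--Rankin construction. It is useful to allow the two points to differ by a multiple of $d$.

\begin{lemma}\label{lem:ends}
Let $d$ be a positive even integer, and let $u$ and $\ell$ be positive integers. Call $j$, with $0<j<d$, a hole if every prime $p\le p_k$ that divides $u+\ell j$ also divides $u(u+\ell d)$. If there are $t$ holes and $m\ge t+3\log d$, then $d\in\G(k+m)$.
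\end{lemma}

\begin{proof}
We choose an integer $n$ by the Chinese remainder theorem. For each $p\le p_k$ not dividing $\ell u(u+\ell d)$, we require that $\ell n\equiv u\pmod p$. Then $p\nmid n(n+d)$. If $j$ is not a hole, some $p\le p_k$ divides $u+\ell j$ but not $u(u+\ell d)$. This prime cannot divide $\ell$, and therefore it divides $n+j$.

Since $\omega(j(d-j))\le3\log d$, we can assign to the holes $j$ distinct primes $p\in(p_k,p_{k+m}]$ with $p\nmid j(d-j)$. For these we require that $n\equiv-j\pmod p$, and again $p\nmid n(n+d)$. For each remaining prime $p\le p_{k+m}$, we choose $n\not\equiv0,-d\pmod p$. This is possible even for $p=2$, because $d$ is even. Now $n$ and $n+d$ are consecutive integers coprime to $P_{k+m}$.
\end{proof}

Since $t<d$, we always have $d\in\G(k+m)$ for $m\ge4d$. Thus, in parts (i) and (ii) of Theorem \ref{thm:all}, we may assume that $d$ is large.

Given $z\ge\ell$, put
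\[
c(n)=\sum_{\substack{z<p<d\\ p\mid n}}\frac dp.
\]
Suppose that $u(u+\ell d)$ is $z$-rough, and let $j$ be a hole with $u+\ell j\in I$. Then some prime $p>z$ divides both $u$ and $j$, or both $u+\ell d$ and $d-j$. Hence
\begin{equation}\label{eq:holes}
\#\{\text{holes }j\colon u+\ell j\in I\}\le c(u)+c(u+\ell d).
\end{equation}
Moreover, if $n$ runs over an interval of length $X\ge z\log d$, then
\begin{equation}\label{eq:cost}
\sum_nc(n)\le\sum_{z<p<d}\frac dp\Bigl(\frac Xp+1\Bigr)\ll\frac{dX}{z}.
\end{equation}

\section{Proof of the theorems}

The rougher the two endpoints are, the fewer new primes we need. A two-dimensional sieve is enough for part (i) of Theorem \ref{thm:all}. For the other parts, we must come close to the square root of the length of the interval. This is done in the next two lemmas, whose proofs occupy Sections \ref{sec:maynard} and \ref{sec:diff}.

\begin{lemma}\label{lem:maynard}
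Fix $0<\tau<1/60$. There is an integer $r\ge2$ such that, as the integer $d$ tends to infinity, every interval of length $d$ contains at least $d^{1-2\tau-o(1)}$ integers $n$ for which two of the numbers $n+i\,r!\,d$, $1\le i\le r$, are $d^{1/2-3\tau}$-rough.
\end{lemma}

For the second lemma, let $k$ be large and put
\[
H=h(k),\qquad L=\log H,\qquad y=p_k,\qquad Y=y/\sqrt H,
\]
\[
D=HL^{-79/40},\qquad z=\sqrt D\,Y^{-1/200},\qquad Z=\frac{H\log Y}{L^2}.
\]
None of $2,\ldots,p_k$ is coprime to $P_k$, so that $H\ge y$. Together with \eqref{eq:upper}, this gives
\begin{equation}\label{eq:sizes}
L\ll Y\le\sqrt H\le k,\qquad H^{2/5}\le z<y,\qquad y/z\ll Y^2.
\end{equation}
Let $\mathcal S$ be the set of $z$-rough integers in $I$.

\begin{lemma}\label{lem:diff}
Suppose that $\mathcal A\subset\mathcal S$ and $|\mathcal S\setminus\mathcal A|=o(Z)$, as $k\to\infty$. Then all but $o(H)$ of the positive even integers $d\le H$ are differences of two elements of $\mathcal A$.
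\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:all}]
To prove part (i), we use Section 3 with $\ell=1$ and with $d^{2/11}$ as the value of $z$. Let $X=d^{9/11}$. There are $\gg X/(\log d)^2$ integers $u\in(x,x+X]$ for which $u(u+d)$ is $d^{2/11}$-rough. By \eqref{eq:cost}, one of them satisfies $c(u)+c(u+d)\ll d^{9/11}(\log d)^2$. Since $d\le h(k)$, at most $X$ of the numbers $u+j$ with $0<j<d$ lie outside $I$. By \eqref{eq:holes}, there are $O(d^{9/11}(\log d)^2)$ holes. As $9/11<5/6$, Lemma \ref{lem:ends} gives the result.

To prove part (ii), we may assume that $\varepsilon<1/10$. Take $\tau=\varepsilon/6$ in Lemma \ref{lem:maynard}, and use Section 3 with $d^{1/2-3\tau}$ as the value of $z$. By \eqref{eq:cost}, one of the integers $n\in(x,x+d]$ supplied by the lemma satisfies
\[
\sum_{i=1}^rc(n+i\,r!\,d)\le d^{1/2+5\tau+o(1)}.
\]
Write its two rough numbers as $u$ and $u+\ell d$, where $1\le\ell\le r\cdot r!$. Both lie in $I$ if $C_\varepsilon\ge r\cdot r!+2$. The result follows from \eqref{eq:holes} and Lemma \ref{lem:ends}.

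To prove part (iii), we adopt the notation of Lemma \ref{lem:diff}. For $z<p\le y$, let $n_p$ be the number of multiples of $p$ in $\mathcal S$. The upper bound sieve gives $n_p\ll H/(pL)$ if $p\le H^{3/4}$, and trivially $n_p\le2H/p$ otherwise. Put
\[
c^*(u)=\sum_{\substack{z<p\le y\\ p\mid u}}n_p.
\]
Then
\[
\sum_{u\in\mathcal S}c^*(u)=\sum_{z<p\le y}n_p^2\ll\frac{H^2}{zL^3}+H^{5/4}\ll\frac{H^2}{zL^3}.
\]
Let $\mathcal A$ consist of the $u\in\mathcal S$ with $c^*(u)\le H/(zL)$. It follows that $|\mathcal S\setminus\mathcal A|\ll H/L^2=o(Z)$, and so Lemma \ref{lem:diff} applies.

Suppose that $u,u+d\in\mathcal A$, and take $\ell=1$. If $j$ is a hole, then $u+j$ belongs to $\mathcal S$ and shares a prime factor $p\in(z,y]$ with $u(u+d)$. By \eqref{eq:sizes} and the bound $y\ll kL$, the number of holes is at most
\[
c^*(u)+c^*(u+d)\le\frac{2H}{zL}=2yL^{-1/80}Y^{-199/200}\ll kY^{-3/400}.
\]
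Our hypothesis is $m\ge kY^{-1/200}$, and $L\ll Y\le k$. Hence Lemma \ref{lem:ends} gives $d\in\G(k+m)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\delta<1/2$, and let $K$ be large. For $K/2<k\le K$, put
\[
m=\biggl\lceil2K\Bigl(\frac{h(k)}{p_K^2}\Bigr)^{1/400}+\frac K{(\log K)^2}\biggr\rceil,\qquad k'=k-m.
\]
By \eqref{eq:upper}, we have $m=o(K)$. Call $k$ bad if $h(k')<(1-\delta)h(k)$.

Since $h$ is nondecreasing, the integers $k\le K$ satisfying
\[
(1-\delta)^{j+1}K^2<h(k)\le(1-\delta)^jK^2
\]
form an interval for each $j\ge0$, and $O_\delta(\log K)$ of these intervals are nonempty. If $k$ is bad, then $k$ and $k'$ lie in different intervals. The number of bad $k$ in the $j$th interval is therefore at most
\[
2K\Bigl(\frac{(1-\delta)^jK^2}{p_K^2}\Bigr)^{1/400}+\frac K{(\log K)^2}+1.
\]
Summing over $j$, we find that there are $O_\delta(K(\log K)^{-1/200})$ bad $k$.

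Suppose that $k$ is not bad. Since $p_{k'}\ge p_K/4$, we have $m\ge k'(h(k')/p_{k'}^2)^{1/400}$. Also, $m\ge k/(\log k)^2$. Applying the three parts of Theorem \ref{thm:all} to $k'$ and $m$, in reverse order, we obtain
\begin{align*}
|\G(k)|&\ge(1/2-o(1))(1-\delta)h(k),\\
N(k)&\gg_\varepsilon\min(h(k),k^{2-4\varepsilon}),\\
N(k)&>\min((1-\delta)h(k),k^{7/6}).
\end{align*}
We now let $K$ run through the powers of $2$ and let $\delta$ tend to zero sufficiently slowly. The last assertion of part (ii) follows from \eqref{eq:upper}.
\end{proof}

\section{Proof of Lemma \ref{lem:maynard}}\label{sec:maynard}

In this section, $z=d^{1/2-3\tau}$ and $D=d^{1-4\tau}$. Thus $s$ is a constant in $(2,3)$, and $c_1=f(s)/2>0$. We apply Theorem B with $X=d$ and $B=4/c_1$, taking $Q$ to be the product of the primes dividing $Wd$. Put $b_i=i\,r!\,d$, and let $\mathcal P$ be the set of primes $p\le z$ not dividing $Q$. For large $d$, every $p\in\mathcal P$ exceeds $2r$, and the $b_i$ are distinct modulo $p$.

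Let $\chi(n)$ be $1$ if $n$ has no prime factor in $\mathcal P$, and $0$ otherwise. Define
\[
\lambda^*(n)=\sum_{\substack{q\mid n\\ (q,Q)=1}}\lambda_q\le\chi(n),\qquad
w(n)=\Bigl(\sum_{m_j\mid n+b_j\ (1\le j\le r)}\xi_{\mathbf m}\Bigr)^2,
\]
and define $w_i(n)$ in the same way as $w(n)$, with the further condition $m_i=1$. All prime factors of the $m_j$ lie in $\mathcal P$, so $w_i(n)=w(n)$ when $\chi(n+b_i)=1$. Hence
\begin{equation}\label{eq:G}
G(n):=\sum_{i=1}^r\lambda^*(n+b_i)w_i(n)-w(n)\le\Bigl(\sum_{i=1}^r\chi(n+b_i)-1\Bigr)w(n).
\end{equation}

Let $\mathbb E$ denote the average over $n$ modulo $\prod_{p\in\mathcal P}p$. On expanding the squares, we have
\[
\mathbb E\,w(n)=\Sigma_0,\qquad\mathbb E\,\chi(n+b_i)w_i(n)=V\Sigma_i,\qquad V=\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr).
\]
Mertens's formula gives $V\phi(Q)/Q\ge1/(2\log d)$.

Fix $i$, and specify for each $p\in\mathcal P$ which index $j\ne i$, if any, has $p\mid n+b_j$. These data determine $w_i(n)$. Given the data, the events $p\mid n+b_i$ are independent, and each has probability $0$ or $1/(p-r+1)$. We may therefore apply \eqref{eq:linear}, with $K$ depending only on $r$. Averaging over the data, we obtain
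\[
\mathbb E\,\lambda^*(n+b_i)w_i(n)\ge c_1V\Sigma_i.
\]
It follows that $\mathbb E\,G\ge(c_1B/2-1)\Sigma_0=\Sigma_0\gg(\log d)^{-r}$.

The $b_i$ occupy one class modulo each prime $p\le r$, and fewer than $p$ classes modulo each larger prime. So there is an integer $a$ with $(a+b_i,W)=1$ for all $i$. We sum $G(n)$ over the $n$ in the given interval with $n\equiv a\pmod W$ and $(n,Q/W)=1$. For these $n$, every $n+b_i$ is coprime to $Q$.

The function $G$ is a linear combination of indicator functions of residue classes to moduli coprime to $Q$. The absolute values of the coefficients have sum at most $Dd^{2\tau+o(1)}$. Detecting $(n,Q/W)=1$ by inclusion-exclusion multiplies this by at most $2^{\omega(d)}=d^{o(1)}$. Our sum is thus
\[
d\,\frac{\phi(Q/W)}{Q}\,\mathbb E\,G+O(d^{1-2\tau+o(1)})\ge d^{1-o(1)}.
\]
By \eqref{eq:G}, each positive term is at most $d^{2\tau+o(1)}$ and comes from an $n$ for which two of the $n+b_i$ are $z$-rough. This proves the lemma.\qed

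\section{Proof of Lemma \ref{lem:diff}}\label{sec:diff}

We return to the notation of \eqref{eq:sizes}. The argument follows the transference method of Green \cite{Green}, with a lower bound sieve in Bohr sets as in Matom\"aki and Shao \cite{MatomakiShao}. The difficulty is that $z$ may be within a power of $L$ of $\sqrt H$. The sieve lower bound for $|\mathcal S|$, which has order $Z$, is then much smaller than the usual upper bound $H/L$. We recover the loss from the fact that every element of $\mathcal S$ has a prime factor in $(z,y]$.

We need two preliminary results. The first is modelled on an inequality of Ramar\'e \cite{Ramare} for the primes. Put $M=4H$.

\begin{lemma}\label{lem:restriction}
Let $\mathcal A\subset\mathcal S$ and $F(\alpha)=\sum_{n\in\mathcal A}e(n\alpha)$. If $\mathcal R$ is a set of $R$ residue classes modulo $M$, where $1\le R\le L^3$, then
\[
\sum_{r\in\mathcal R}|F(r/M)|^2\ll Z|\mathcal A|\log2R.
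\]
In particular, $|\mathcal S|\ll Z$.
\end{lemma}

\begin{proof}
Let $Q=H^{1/100}$. For distinct $r,r'\in\mathcal R$, at most one reduced fraction modulo $1$ with denominator at most $Q^2$ lies within $1/(2M)$ of $(r-r')/M$. If there is one, it is not an integer, and we select a prime factor of its denominator. Let $V$ be the product of the selected primes. Since $\omega(V)\le R^2$, we have $\phi(V)/V\gg1/\log2R$.

Let $\mathcal X$ be the set of points $r/M+a/q$ modulo $1$, where $r\in\mathcal R$, $q\le Q$ is squarefree, and $(q,aV)=1$. By the choice of $V$, these points are $1/(2M)$-separated. Every element of $\mathcal A$ is coprime to $q$, so the evaluation of Ramanujan's sum gives
\[
\sum_{\substack{a\bmod q\\ (a,q)=1}}F(r/M+a/q)=\mu(q)F(r/M).
\]
By Cauchy's inequality and the standard bound
\[
\sum_{\substack{q\le Q\\ (q,V)=1}}\frac{\mu^2(q)}{\phi(q)}\ge\frac{\phi(V)}V\log Q,
\]
we find that
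\[
\sum_{r\in\mathcal R}|F(r/M)|^2\ll\frac{\log2R}{L}\sum_{\alpha\in\mathcal X}|F(\alpha)|^2.
\]
By duality, it remains to prove that
\begin{equation}\label{eq:dual}
\sum_{n\in\mathcal S}\Bigl|\sum_{\alpha\in\mathcal X}c_\alpha e(n\alpha)\Bigr|^2\ll\frac{H\log Y}{L}\sum_{\alpha\in\mathcal X}|c_\alpha|^2
\end{equation}
for all complex $c_\alpha$.

If $y>H^{2/3}$, then $\log Y\gg L$, and \eqref{eq:dual} follows from the large sieve inequality. Suppose that $y\le H^{2/3}$. Let $\rho(n)$ be the number of prime factors of $n$ in $(z,y]$, so that $\rho\ge1$ on $\mathcal S$. We have
\[
\rho(n)=\sigma+\sum_{z<p\le y}\frac1p\sum_{b=1}^{p-1}e(bn/p),\qquad\sigma=\sum_{z<p\le y}\frac1p\ll\frac{\log Y}L,
\]
by \eqref{eq:sizes}. The fractions $b/p$ with $P<p\le2P$ are $1/(4P^2)$-separated. Summing over $P=2^iz<y$, we obtain, uniformly in $\theta$,
\[
\sum_{n\in I}(\rho(n)-\sigma)e(n\theta)\ll\sum_P\frac{H+P^2L}{P}\ll\frac Hz+yL\ll H^{2/3}L.
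\]
We bound the left side of \eqref{eq:dual} by the sum over all $n\in I$ with weight $\rho(n)$. We apply the large sieve to the part with weight $\sigma$, and expand the square in the rest. The result is
\[
O\Bigl((\sigma H+|\mathcal X|H^{2/3}L)\sum_\alpha|c_\alpha|^2\Bigr).
\]
Since $|\mathcal X|\le L^3H^{1/50}$, this proves \eqref{eq:dual}. For the last assertion, take $\mathcal A=\mathcal S$ and $\mathcal R=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:weighted}
Fix a positive integer $B$ and a smooth function $\psi\colon\mathbb R\to[0,1]$ with compact support in $(0,1)$. For any real $\theta_1,\ldots,\theta_B$, there is an even squarefree $W\le L^{O_B(1)}$ with the following property. Put
\[
\Psi(n)=\psi\Bigl(\frac{n-x}H\Bigr),\qquad\nu(n)=\frac W{\phi(W)}\Psi(n)1_{(n,W)=1}.
\]
If $T(n)=\sum_{j\le B}c_je(n\theta_j)$ is nonnegative on the integers and $|c_j|\le1$, then
\[
\sum_{n\in\mathcal S}T(n)\ge c_0\frac ZH\sum_n\nu(n)T(n)-o(Z).
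\]
Here $c_0>0$ is absolute, and the error term is uniform in the $\theta_j$ and $c_j$.
\end{lemma}

To prove this, we must show that few moduli in Rosser's sieve are denominators of good approximations to a given real number. Let $\mathscr D$ be the set of squarefree $q=q_1\cdots q_r$, with primes $q_1>\cdots>q_r$, such that
\[
q_1\cdots q_{j-1}q_j^2\le D\qquad(1\le j\le r).
\]
This set contains the support of $\lambda_q$ and every divisor of each of its members. Put $U=L^{1/100}$.

\begin{lemma}\label{lem:fractions}
Let $1\le H'\le H$ and let $\alpha$ be real. Let $\mathcal F$ be the set of reduced fractions $a/q$ with $q\in\mathscr D$, $q>L^4$ and $|a/q-\alpha|\le U/H'$. Then
\[
H'\sum_{a/q\in\mathcal F}\frac{1+\log(D/q)}q\ll HL^{-2-1/400}.
\]
\end{lemma}

\begin{proof}
We record two properties of $q\in\mathscr D$. First, if $1\le E\le D$, then $q=q'q''$ with $q'\le D/E$ and $q''\le E$. This is Iwaniec's factorization \cite{Iwaniec1980}. We place $q_1,q_2,\ldots$ in turn into one of two products, and the condition on $q_j$ ensures that at least one product has room for it.

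Second, passing from $j-1$ to $j$ at most halves $\log(D/(q_1\cdots q_j))$. Hence $2^{\omega(q)}\log(D/q)\ge\log D$. If $DL^{-2}\le X\le D$, then every $q\in\mathscr D$ in $(X/L,X]$ satisfies $2^{\omega(q)}\gg L/\log L$. Since $\sum_{n\le X}2^{\omega(n)/2}\ll XL^{\sqrt2-1}$ and $3/2-\sqrt2>1/12$, we obtain
\begin{equation}\label{eq:sparse}
\#\{q\in\mathscr D\colon q\le X\}\ll XL^{-1/12}.
\end{equation}

Now let $D_0=HL^{-2}U^{-2}$. At most $1+2UQ^2/H'$ fractions in $\mathcal F$ have denominator in $(Q/2,Q]$. Summing over $Q=2^{-i}D_0>L^4$, we see that the fractions with $q\le D_0$ contribute
\[
\ll\sum_Q\Bigl(\frac{H'}Q+UQ\Bigr)\log\frac{4D}Q\ll HL^{-3}+HL^{-2-1/100}\log L.
\]

For $q>D_0$, we factor $q=q'q''$ as above with $E=\max(1,H'/D)\le L^2$. Two distinct fractions with the same $q'$ differ by at least $1/((D/E)E^2)=1/(DE)$. Each $q'$ therefore accounts for at most $1+2UDE/H'\le3UDE/H'$ fractions. By \eqref{eq:sparse}, there are $O(DE^{-1}L^{-1/12})$ possible values of $q'$. These fractions thus contribute
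\[
\ll\frac{UD^2L^{-1/12}\log L}{D_0}=HL^{-2-1/300}\log L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
We construct $W$ by starting from $W=2$ and repeating the following step. Suppose that some $\theta_j$ is within $U/H$ of a reduced fraction whose denominator is at most $L^4W$ and has a prime factor not dividing $W$. Then multiply $W$ by all such prime factors. During the first $B+1$ steps, every denominator considered is at most $L^{O_B(1)}$, and each $\theta_j$ is within $U/H$ of at most one fraction with so small a denominator. No $\theta_j$ can therefore be used twice. The process stops after at most $B$ steps, with $W\le L^{O_B(1)}$.

Since $T\ge0$, we have
\[
\sum_{n\in\mathcal S}T(n)\ge\sum_n\Psi(n)T(n)1_{(n,W)=1}\lambda(n)
=\sum_{(q,W)=1}\lambda_q\sum_{w\mid W}\mu(w)\sum_{qw\mid n}\Psi(n)T(n).
\]
Let $\widehat\Psi(\xi)=\int\Psi(t)e(-\xi t)\,dt\ll H(1+H|\xi|)^{-401}$. Poisson summation gives
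\[
\sum_{qw\mid n}\Psi(n)e(n\theta_j)=\frac1{qw}\sum_{b\in\mathbb Z}\widehat\Psi\Bigl(\frac b{qw}-\theta_j\Bigr).
\]
The terms with $q\mid b$ sum to $q^{-1}\sum_{w\mid n}\Psi(n)e(n\theta_j)$. Altogether they contribute
\begin{equation}\label{eq:mainterm}
\Bigl(\frac{\phi(W)}W\sum_{(q,W)=1}\frac{\lambda_q}q\Bigr)\sum_n\nu(n)T(n).
\end{equation}

To bound the first factor, we argue as in Iwaniec \cite{Iwaniec1978}. For squarefree $P$, we have the identity
\[
\frac P{\phi(P)}\sum_{q\mid P}\frac{\lambda_q}q=\sum_{n\mid P}\frac{\lambda(n)}{\phi(n)}.
\]
Take $P=\prod_{p\le z}p$, which is a multiple of $W$. The terms with $n>1$ are at most $0$, so replacing $P$ by $P/W$ does not decrease the right side. Hence the first factor in \eqref{eq:mainterm} is at least $\sum_q\lambda_q/q$. We have $2<s<3$ and $s-2=\log Y/(100\log z)$, and $\log Y$ tends to infinity. Thus \eqref{eq:sharp} gives
\[
\sum_q\frac{\lambda_q}q\ge c_0\frac{\log Y}{L^2}=c_0\frac ZH.
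\]

It remains to bound the terms with $q\nmid b$. Fix $j$ and $w$, and put $H'=H/w$ and $\alpha=w\theta_j$. These terms contribute
\[
\ll\sum_{\substack{q\in\mathscr D\\ (q,W)=1}}\frac{H'}q\sum_{q\nmid b}(1+H'|b/q-\alpha|)^{-401}.
\]
The part with $|b/q-\alpha|>U/H'$ is $O((H'L+D)U^{-400})=O(HL^{-3})$.

In each other term, write $b/q=a/q_0$ in lowest terms. Then $q_0\in\mathscr D$, $q_0>1$ and $(q_0,W)=1$. The fraction $a/(q_0w)$ is within $U/H$ of $\theta_j$, and its reduced denominator is a multiple of $q_0$. The construction of $W$ therefore forces $q_0>L^4$, so that $a/q_0\in\mathcal F$. For a given $a/q_0$, the sum of $1/q$ over the multiples $q\le D$ of $q_0$ is at most $(1+\log(D/q_0))/q_0$. By Lemma \ref{lem:fractions}, these terms contribute $O(HL^{-2-1/400})$.

There are $B2^{\omega(W)}=L^{o(1)}$ pairs $(j,w)$, so the total error is $o(Z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
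Fix $0<\varepsilon<1/2$. Let $\mathcal E$ be the set of positive even $d\le(1-\varepsilon)H$ that are not differences of two elements of $\mathcal A$. We assume that $|\mathcal E|\ge\varepsilon H$ for arbitrarily large $k$ and derive a contradiction. Let $R$ be a large integer and let $0<\delta\le\varepsilon/8$. Both will be chosen in terms of $\varepsilon$ alone.

List the classes modulo $M$ as $r_1,r_2,\ldots$, in decreasing order of $|F(r/M)|$. Lemma \ref{lem:restriction} gives $|F(r_j/M)|^2\ll Z^2(\log2j)/j$ for $j\le L^3$. By Parseval's identity and the inequality $H\le ZL^2$,
\[
\sum_{j>L^3}|F(r_j/M)|^4\ll\frac{Z^2\log L}{L^3}M|\mathcal A|=o(Z^4).
\]
Consequently,
\begin{equation}\label{eq:fourth}
\sum_j|F(r_j/M)|^4\ll Z^4,\qquad\sum_{j>R}|F(r_j/M)|^4\ll\Bigl(\frac{(\log2R)^2}R+o(1)\Bigr)Z^4.
\end{equation}

Let $\mathcal R=\{r_1,\ldots,r_R,1,M/2\}$, and let $\mathcal B(\delta)$ be the set of $t$ modulo $M$ with $\|rt/M\|\le\delta$ for all $r\in\mathcal R$. For a positive integer $\ell$, let $\kappa(t)$ be the probability measure on $\mathbb Z/M\mathbb Z$ proportional to
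\[
\prod_{r\in\mathcal R}\cos^{2\ell}(\pi rt/M).
\]
Choose $\eta\le1/4$, the reciprocal of an integer, so that $(\cos\pi\eta)^{R+2}>\cos\pi\delta$. The pigeonhole principle gives $|\mathcal B(\eta)|\ge\eta^{R+2}M$. So the mass of $\kappa$ outside $\mathcal B(\delta)$ is at most
\[
\eta^{-R-2}\Bigl(\frac{\cos\pi\delta}{(\cos\pi\eta)^{R+2}}\Bigr)^{2\ell}.
\]
We fix $\ell=\ell(R,\delta)$ so that this is at most $\delta$. Then $\widehat\kappa(r)=\sum_t\kappa(t)e(-rt/M)$ equals $1+O(\delta)$ for $r\in\mathcal R$. It vanishes outside a symmetric set of at most $(2\ell+1)^{R+2}$ classes.

We view $\mathcal E$ modulo $M$ and put
\[
g(t)=\sum_{t'}\kappa(t')1_{\mathcal E}(t-t')=\sum_r\beta_r\widehat\kappa(r)e(rt/M),\qquad\beta_r=\frac1M\sum_{d\in\mathcal E}e(-rd/M).
\]
Then $0\le g\le1$ and $\sum_r|\beta_r|^2\le1$. As $M=4H$, we have $1_{\mathcal E}(v-u)=0$ for all $u,v\in\mathcal A$. By Cauchy's inequality and \eqref{eq:fourth},
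\begin{equation}\label{eq:above}
\begin{split}
\sum_{u,v\in\mathcal A}g(v-u)&=\sum_r\beta_r(\widehat\kappa(r)-1)|F(r/M)|^2\\
&\ll\Bigl(\delta+\frac{\log2R}{\sqrt R}+o(1)\Bigr)Z^2,
\end{split}
\end{equation}
with an absolute implied constant.

For a lower bound, choose $\psi$ equal to $1$ on $[\varepsilon/8,1-\varepsilon/8]$. In either variable, $g(v-u)$ is a nonnegative trigonometric polynomial with coefficients at most $1$ in absolute value. Its frequencies lie in a single set of bounded size. We may thus apply Lemma \ref{lem:weighted} in $v$ and then in $u$, with the same $W$. Since $|\mathcal S|\ll Z$, $|\mathcal S\setminus\mathcal A|=o(Z)$ and $\sum_n\nu(n)\ll H$, we obtain
\[
\sum_{u,v\in\mathcal A}g(v-u)\ge\frac{c_0^2Z^2}{H^2}\sum_{t\in\mathbb Z}g(t)\sum_u\nu(u)\nu(u+t)-o(Z^2).
\]

Let $t$ be even, with $|t|\le(1-\varepsilon/2)H$. Then $\Psi(u)=\Psi(u+t)=1$ on an interval of length at least $\varepsilon H/4$. The mean of $(W/\phi(W))^21_{(u(u+t),W)=1}$ over a period is at least
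\[
2\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr)>1.
\]
Hence $\sum_u\nu(u)\nu(u+t)\ge\varepsilon H/5$.

Because $1$ and $M/2$ belong to $\mathcal R$, each class in $\mathcal B(\delta)$ contains an even integer of absolute value at most $4\delta H\le\varepsilon H/2$. The sum of $g(t)$ over the even $t$ just considered is therefore at least $(1-\delta)|\mathcal E|\ge\varepsilon H/2$. We conclude that
\[
\sum_{u,v\in\mathcal A}g(v-u)\ge\Bigl(\frac{c_0^2\varepsilon^2}{10}-o(1)\Bigr)Z^2.
\]
This contradicts \eqref{eq:above} when $\delta$ is small and $R$ is large in terms of $\varepsilon$. Thus $|\mathcal E|<\varepsilon H$ for all large $k$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
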